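\documentclass[a4paper,12pt]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bj}{{\mathbf{j}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\res}{\mathrm{res}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the large probability averaging theorem for the defocusing NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bambusi, Maiocchi and Turri showed that, for the defocusing nonlinear
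Schr\"odinger equation on the circle at inverse temperature $\beta$,
each linear action is almost conserved up to times of order
$\beta^{2+\varsigma}$, $\varsigma=1/10$, with large Gibbs probability.
We give a short proof of their theorem. It consists in correcting the
Fourier modes by two integrations by parts, and then moving the
remaining small divisors off the real axis. The argument bounds the
supremum in time of the variation of the actions, and it allows any
$\varsigma<1/5$.
\end{abstract}

\section{Introduction and statement of the main result}

This paper is about the slow motion of the linear actions of the NLS at
low temperature. Our purpose is to give a simple and self-contained
proof of the averaging theorem of Bambusi, Maiocchi and Turri
\cite{BMT}.

The equation is
\begin{equation}\label{nls}
i\dot\psi=-\Delta\psi+F'(|\psi|^2)\psi,\qquad
x\in\mathbb{T}=\mathbb{R}/2\pi\Z,
\end{equation}
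where $F(x)=\sum_{d=2}^qc_dx^d$ is nonnegative on $[0,\infty)$ and
$c_2\neq0$. As in \cite{BMT}, the phase space is $H^s$, for a fixed
$s\in(\frac12-\frac1{q-1},\frac12)$. It carries the Gibbs measure
$\mu_\beta$, with formal density proportional to
$e^{-\beta(H+\frac12\|\psi\|_{L^2}^2)}$, where $H$ is the Hamiltonian
(see Sect.~\ref{prelim}). We write
$\psi_k:=(2\pi)^{-1/2}\int_0^{2\pi}\psi(x)e^{-ikx}dx$.

The result to be proved is Theorem 1.1 of \cite{BMT}. The two constants
$C,C'$ that appear there can be taken equal to $1$.

\begin{thm}\label{main}
There is $\beta_*$, depending only on $F$, with the following property.
Let $\eta_1,\eta_2>0$, $k\in\Z$ and
\[
\beta>\max\bigl\{\beta_*,\ \eta_1^{-10/7}\eta_2^{-5/7}\bigr\}.
\]
Then there is a measurable set $\cJ_k\subset H^s$, with
$\mu_\beta(\cJ_k^c)<\eta_2$, such that every solution with
$\psi(0)\in\cJ_k$ is global in $H^s$ and satisfies
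\begin{equation}\label{goal}
\bigl||\psi_k(t)|^2-|\psi_k(0)|^2\bigr|<\frac{\eta_1}{(1+k^2)\beta}
\qquad\text{for all }|t|<\eta_1\sqrt{\eta_2}\,\beta^{2+\frac1{10}}.
\end{equation}
\end{thm}

\begin{corollary}\label{all}
Let $\alpha<3/4$. After increasing $\beta_*$ in a way depending on
$\alpha$, and under the same condition on $\beta$, there is a measurable
set, with complement of measure less than $\eta_2$, on which
\[
\bigl||\psi_k(t)|^2-|\psi_k(0)|^2\bigr|<\frac{\eta_1}{(1+k^2)^\alpha\beta}
\qquad\text{for all }k\in\Z,\ |t|<\eta_1\sqrt{\eta_2}\,\beta^{2+\frac1{10}}.
\]
\end{corollary}

The case $\alpha=1/2$ contains Corollary 1.2 of \cite{BMT}. Both
statements follow by Chebyshev's inequality from an estimate of
\[
D_k(T):=\sup_{|t|\le T}\bigl||\psi_k(t)|^2-|\psi_k(0)|^2\bigr|.
\]

\begin{thm}\label{maximal}
Let $0<\varsigma<1/5$ and $0<\theta<1-2\varsigma$. There is
$K=K(F,\varsigma,\theta)$ such that, for all $\beta\ge1$, $k\in\Z$ and
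$T>0$,
\begin{equation}\label{maxest}
\|D_k(T)\|_{L^2(\mu_\beta)}\le\frac{K}{(1+k^2)\beta}
\Bigl(\beta^{-\theta}+T\beta^{-2-\varsigma}\Bigr).
\end{equation}
\end{thm}

\begin{remark}
The typical size of $|\psi_k|^2$ is $1/((1+k^2)\beta)$. So the relative
variation of an action remains small up to times $\beta^{2+\varsigma}$
for every $\varsigma<1/5$. We make no claim of optimality.
\end{remark}

\begin{remark}
The computation in Sect.~6 of \cite{BMT} (we refer to the arXiv version)
bounds the exceptional set at each fixed time. Theorem \ref{main} asks
for one set that works on the whole time interval. This is why the
supremum is inside the norm in \eqref{maxest}.
\end{remark}

The use of the cubic term to modulate the resonant linear frequencies of
\eqref{nls} goes back to Kuksin and P\"oschel \cite{KP96}. It gives much
longer stability times for data close to finite dimensional tori
\cite{Bam99}, and for typical small data of high regularity
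\cite{Bou00,BFG20}. These results do not reach the regularity of the
Gibbs measure. Below $H^{1/2}$, Bernier, Gr\'ebert and Robert \cite{BGR}
treat a quintic equation whose linear frequencies are made nonresonant
by a potential. We know of no proof of Theorem \ref{main} other than
that of \cite{BMT}.

We keep the general plan of \cite{BMT}, which originates in work on
lattices \cite{CM12,MBC14}. One builds a function $\Phi_k$ close to the
action, estimates $\dot\Phi_k$ in $L^2(\mu_\beta)$, and uses the
invariance of the measure. We also take from \cite{BMT} the use of the
nonlinear frequencies as divisors, and the estimate of a divisor by
integration in a single action. The proof becomes short because of three
changes.

First, we normalize the equation of each \emph{mode}, by differentiation
by parts as in \cite{BIT11,GKO13}. The corrected mode $v_k$ and all the
remainders are polynomials of momentum $k$, and one application of
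Wick's formula gives their decay in $k$. This replaces the admissible
relations of \cite{BMT} and the case analysis in its Appendix B.1.

Second, we replace a divisor $a$ by $a+i\delta$, and we evaluate it on
the corrected modes. The shift is the familiar resolvent regularization
of a cohomological equation (see e.g.\ \cite{KV86}). The time derivative
of the corrector then comes from the quotient rule. No cutoffs and no
calculus of polynomials with frequency dependent coefficients are needed.

Third, we observe that the resonant terms of degree six are absolutely
summable, uniformly in $k$ and with room to spare. The small divisors
can therefore be estimated one monomial at a time.

Sect.~\ref{prelim} fixes the setting, and Sect.~\ref{poly} introduces
the polynomials. The function $\Phi_k$ is constructed in
Sect.~\ref{constr} and estimated in Sect.~\ref{estimates}. The theorems
are deduced in Sect.~\ref{proofs}. Three short proofs are placed in the
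appendices. No lemma of \cite{BMT} is used.

\section{Preliminaries}\label{prelim}

The Hamiltonian of \eqref{nls} is
\[
H=\frac12\int_0^{2\pi}\bigl(|\nabla\psi|^2+F(|\psi|^2)\bigr)dx .
\]
(The potential energy displayed in \cite{BMT} corresponds to
$\int_0^xF(y)\,dy/y$ in place of $F$. This polynomial satisfies the same
assumptions, so either convention is covered.)

Put $\sigma_k:=(1+k^2)^{-1/2}$. Let $\gamma_\beta$ be the measure under
which the $\psi_k$ are independent, rotation invariant complex Gaussians
with $\int|\psi_k|^2d\gamma_\beta=2\sigma_k^2/\beta$. The Gibbs measure
is
\[
d\mu_\beta:=\frac{e^{-V}d\gamma_\beta}{\int e^{-V}d\gamma_\beta},
\qquad V:=\frac\beta2\int_0^{2\pi}F(|\psi|^2)\,dx .
\]
As in \cite{BMT}, the existence of the dynamics is part of the setting
(see \cite{LRS88,Bou93,Bou94} and the references in \cite{BMT}). Namely,
\emph{for $\mu_\beta$-almost every datum, \eqref{nls} has a global
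solution in $C(\mathbb{R};H^s)$, and these solutions form a measurable
flow preserving $\mu_\beta$}.

From now on $\beta\ge1$, and $\|\cdot\|_p$ is the norm of
$L^p(\mu_\beta)$. Constants never depend on $\beta$, on $T$ or on Fourier
indices. For a number $A>0$ we write
\[
f=O(A)\quad\text{if}\quad\|f\|_p\le C_pA\ \text{ for every }p<\infty .
\]
By H\"older's inequality, $O(A)\,O(A')=O(AA')$.

The next lemma is proved in Appendix \ref{appA}.

\begin{lem}\label{dom}
One has $\mu_\beta\le C\gamma_\beta$. In particular
$\psi_k=O(\beta^{-1/2}\sigma_k)$.
\end{lem}

We say that $f$ has time derivative $\dot f=\partial_tf$ if, along almost
every solution, $t\mapsto f(\psi(t))$ is locally absolutely continuous
with derivative $\dot f(\psi(t))$. Suppose that
$\sum_n(\|f_n\|_1+\|\dot f_n\|_1)<\infty$. By invariance and Fubini's
theorem, along almost every solution $\sum_nf_n$ then converges locally
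uniformly in time and can be differentiated term by term. All the series
that we differentiate are of this kind.

\begin{lem}\label{sup}
If $g=O(A)$ and $\dot g=O(A)$, then for every $p\geq2$
\[
\Bigl\|\sup_{|t|\le T}|g(\psi(t))|\Bigr\|_2\le C_pA(1+T)^{1/p}.
\]
\end{lem}

\begin{proof}
Along a solution,
$\sup_{|t|\le T}|g|^p\le|g(\psi(0))|^p+p\int_{-T}^T|g|^{p-1}|\dot g|\,dt$.
By invariance and H\"older's inequality, the mean of the right hand side
is at most $\|g\|_p^p+2pT\|g\|_p^{p-1}\|\dot g\|_p$. Finally,
$\|\cdot\|_2\le\|\cdot\|_p$.
\end{proof}

\section{Polynomials with bounded coefficients}\label{poly}

For odd $n\ge3$, let
\[
\Gamma_k^n:=\{\bj\in\Z^n:\ j_1-j_2+j_3-\dots+j_n=k\}.
\]
For $\bj\in\Gamma_k^n$, put
\[
\psi_\bj:=\psi_{j_1}\bar\psi_{j_2}\psi_{j_3}\cdots\psi_{j_n},\qquad
\sigma_\bj:=\sigma_{j_1}\cdots\sigma_{j_n},
\]
\[
\Omega_\bj:=j_1^2-j_2^2+j_3^2-\dots+j_n^2-k^2 .
\]

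\begin{defn}
A \emph{homogeneous polynomial of degree $n$} is a sequence
$P=(P_k)_{k\in\Z}$ of the form
\[
P_k=\sum_{\bj\in\Gamma_k^n}\lambda_\bj\psi_\bj ,
\]
where $\lambda:\Z^n\to\mathbb{R}$ is bounded, real and independent of
$\beta$. We denote by $\cP_n$ the space of finite sums of homogeneous
polynomials of degrees at least $n$. In a formula, $\cP_n$ stands for the
$k$-th component of some element of this space.
\end{defn}

Young's inequality gives
$\sum_{\Gamma_k^n}\sigma_\bj\le\|\sigma\|_{\ell^{n/(n-1)}}^n<\infty$. So
these series converge absolutely in every $L^p(\mu_\beta)$, and may be
rearranged. In Fourier variables \eqref{nls} reads
\begin{equation}\label{fourier}
i\dot\psi_k=k^2\psi_k+N_k,\qquad
N_k:=\sum_{d=2}^q\frac{d\,c_d}{(2\pi)^{d-1}}
\sum_{\bj\in\Gamma_k^{2d-1}}\psi_\bj ,
\end{equation}
and $N\in\cP_3$.

A polynomial of momentum $k$ decays in $k$ like the mode $\psi_k$ itself.
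The proof is in Appendix \ref{appA}.

\begin{lem}\label{wick}
If $P\in\cP_n$, then $P_k=O(\beta^{-n/2}\sigma_k)$.
\end{lem}

For a homogeneous $P$, define
\[
P_k^{\res}:=\sum_{\bj\in\Gamma_k^n,\ \Omega_\bj=0}\lambda_\bj\psi_\bj,
\qquad
P_k^\sharp:=\sum_{\bj\in\Gamma_k^n,\ \Omega_\bj\ne0}
\frac{\lambda_\bj}{\Omega_\bj}\psi_\bj .
\]
Since $\Omega_\bj$ is an integer, both are homogeneous polynomials of
degree $n$.

\begin{lem}\label{parts}
One has $(i\partial_t-k^2)P_k^\sharp=P_k-P_k^{\res}+\cP_{n+2}$.
\end{lem}

\begin{proof}
By \eqref{fourier},
\[
(i\partial_t-k^2)\psi_\bj=\Omega_\bj\psi_\bj
+\sum_{l=1}^n(-1)^{l-1}\psi_\bj^{[l]},
\]
where $\psi_\bj^{[l]}$ is $\psi_\bj$ with its $l$-th factor replaced by
$N_{j_l}$ ($l$ odd) or by $\bar N_{j_l}$ ($l$ even). Multiply by
$\lambda_\bj/\Omega_\bj$ and sum over $\Omega_\bj\neq0$. This is allowed
because, for fixed $k$, all the terms have $L^1$ norm at most a constant
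times $\sigma_\bj$.

The first term gives $P_k-P_k^{\res}$. In the others, expand $N_{j_l}$.
For given $l$ and $d$ one gets monomials indexed by $\Gamma_k^{n+2d-2}$,
and each new multi-index determines the old one. So the coefficients are
again real and bounded.
\end{proof}

\section{Construction of the perturbed actions}\label{constr}

Set $b:=c_2/\pi\neq0$ and
\[
\omega_k:=b\Bigl(2\sum_{l\in\Z}|\psi_l|^2-|\psi_k|^2\Bigr).
\]
Multiplying the $k$-th component by $\omega_k$ maps $\cP_n$ into
$\cP_{n+2}$. We begin by correcting the modes.

\begin{lem}\label{modes}
There are $B\in\cP_3$, $E\in\cP_7$ and a homogeneous polynomial
$Z=Z^{\res}$ of degree $5$ such that $v_k:=\psi_k+B_k$ satisfies
\begin{equation}\label{veq}
i\dot v_k=(k^2+\omega_k)v_k+Z_k+E_k .
\end{equation}
\end{lem}

\begin{proof}
The cubic part of $N$ is $X_k=b\sum_{\Gamma_k^3}\psi_\bj$. On
$\Gamma_k^3$ one has $\Omega_\bj=-2(j_1-k)(j_3-k)$, so
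$X_k^{\res}=\omega_k\psi_k$. By Lemma \ref{parts}, $u:=\psi-X^\sharp$
satisfies
\[
(i\partial_t-k^2)u_k=\omega_k\psi_k+\cP_5=\omega_ku_k+Y_k+\cP_7
\]
for some homogeneous $Y$ of degree $5$. By the same lemma,
$v:=u-Y^\sharp$ satisfies
\[
(i\partial_t-k^2)v_k=\omega_ku_k+Y_k^{\res}+\cP_7
=\omega_kv_k+Y_k^{\res}+\cP_7 .
\]
Take $Z:=Y^{\res}$.
\end{proof}

Since $\omega_k$ is real, \eqref{veq} gives
$\partial_t|v_k|^2=2\im\bigl(\bar v_k(Z_k+E_k)\bigr)$. Lemma \ref{wick}
therefore yields
\begin{gather}
v_k=\psi_k+O(\beta^{-3/2}\sigma_k),\qquad
i\dot v_k=(k^2+\omega_k)v_k+O(\beta^{-5/2}\sigma_k),\label{vsize}\\
\partial_t|v_k|^2=2\im(\bar\psi_kZ_k)+O(\beta^{-4}\sigma_k^2)
=O(\beta^{-3}\sigma_k^2).\label{vaction}
\end{gather}

The term $2\im(\bar\psi_kZ_k)$ is what must be removed in order to go
beyond times of order $\beta^2$. Let $z_\bj$ be the coefficients of $Z$.
For $\bj\in\Gamma_k^5$ we put $j_6:=k$, and we define
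\[
\cM_k:=\bigl\{\bj\in\Gamma_k^5:\ \Omega_\bj=0,\
\{j_1,j_3,j_5\}\cap\{j_2,j_4,j_6\}=\emptyset\bigr\}.
\]
Suppose that $\Omega_\bj=0$ but the two triples share an index. After
cancelling it, we are left with two pairs having the same sum and the
same sum of squares, so these pairs coincide up to order. Then
$\psi_\bj\bar\psi_k$ is a product of actions. As $z_\bj$ is real, such a
term does not contribute to the imaginary part, and
\begin{equation}\label{drift}
\partial_t|v_k|^2=2\im\sum_{\bj\in\cM_k}z_\bj\,\psi_\bj\bar\psi_k
+O(\beta^{-4}\sigma_k^2).
\end{equation}

The set $\cM_k$ is thin, in the following sense. Write
$w_\bj:=\sigma_\bj\sigma_k$ and
$\sigma_\bj^*:=\max_{1\le l\le5}\sigma_{j_l}$.

\begin{lem}\label{count}
For $0\le\nu<1$ one has
$\sum_{\bj\in\cM_k}w_\bj\,(\sigma_\bj^*)^{-\nu}\le C_\nu\sigma_k^2$.
\end{lem}

The proof is in Appendix \ref{appB}.

Now fix $0<\kappa\le2/5$ and put $\delta:=\beta^{-1-\kappa}$. For
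$\bj\in\cM_k$ and a sequence $y$, let
\[
m_\bj(y):=y_{j_1}\bar y_{j_2}y_{j_3}\bar y_{j_4}y_{j_5}\bar y_{j_6},
\qquad
a_\bj(y):=b\sum_{l=1}^6(-1)^l|y_{j_l}|^2 .
\]
Thus $m_\bj(\psi)=\psi_\bj\bar\psi_k$, and
$a_\bj(\psi)=\sum_l(-1)^{l-1}\omega_{j_l}$ is the nonlinear frequency of
this monomial. The perturbed action is
\begin{equation}\label{Phi}
\Phi_k:=|v_k|^2-2\re\sum_{\bj\in\cM_k}z_\bj G_\bj,\qquad
G_\bj:=\frac{m_\bj(v)}{a_\bj(v)+i\delta}.
\end{equation}

\begin{lem}\label{corrector}
Let $\rho_\bj:=i\delta/(a_\bj(\psi)+i\delta)$. Then
$G_\bj=O(\beta^{-2+\kappa}w_\bj)$ and
\[
i\dot G_\bj=(1-\rho_\bj)\,m_\bj(\psi)+O(\beta^{-4+2\kappa}w_\bj).
\]
\end{lem}

\begin{proof}
We drop the index $\bj$. From \eqref{vsize} and \eqref{vaction},
\begin{gather*}
m(v)=O(\beta^{-3}w),\qquad m(v)-m(\psi)=O(\beta^{-4}w),\\
a(v)-a(\psi)=O(\beta^{-2}),\qquad\partial_ta(v)=O(\beta^{-3}).
\end{gather*}
The bound on $G$ follows, because $|a(v)+i\delta|\ge\delta$. Since
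$\Omega_\bj=0$, the product rule and \eqref{vsize} give
\[
i\partial_tm(v)=a(\psi)m(v)+O(\beta^{-5}w)=a(v)m(v)+O(\beta^{-5}w).
\]
By the quotient rule, with $h(x):=x/(x+i\delta)$,
\[
i\dot G=h(a(v))\,m(v)+O(\delta^{-1}\beta^{-5}w)+O(\delta^{-2}\beta^{-6}w).
\]
On the real line $|h|\le1$ and $|h'|\le1/\delta$. So replacing $v$ by
$\psi$ in the first term costs
$O(\delta^{-1}\beta^{-5}w)+O(\beta^{-4}w)$. All these errors are
$O(\beta^{-4+2\kappa}w)$, and $h(a(\psi))=1-\rho$.
\end{proof}

By Lemma \ref{count} with $\nu=0$, the series in \eqref{Phi} converges
and can be differentiated term by term. Since
$\re\dot G_\bj=\im(i\dot G_\bj)$, the terms $m_\bj(\psi)$ cancel against
\eqref{drift}, and we obtain
\begin{equation}\label{Phidot}
\dot\Phi_k=2\im\sum_{\bj\in\cM_k}z_\bj\,\rho_\bj\,m_\bj(\psi)
+O(\beta^{-4+2\kappa}\sigma_k^2).
\end{equation}

\section{Measure estimates}\label{estimates}

One always has $|\rho_\bj|\le1$. The gain in time comes from the fact
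that $\rho_\bj$ is small on average.

\begin{lem}\label{divisor}
For $\bj\in\cM_k$ and $r\ge2$ one has
$\|\rho_\bj\|_r\le C\beta^{-\kappa/r}(\sigma_\bj^*)^{-2/r}$.
\end{lem}

\begin{proof}
Choose $n\in\{j_1,\dots,j_5\}$ with $\sigma_n=\sigma_\bj^*$. The two
triples of indices are disjoint, so the coefficient of $|\psi_n|^2$ in
$a_\bj(\psi)$ is a nonzero integer multiple of $b$. Under $\gamma_\beta$,
the variable $|\psi_n|^2$ is exponential with mean $2\sigma_n^2/\beta$,
and it is independent of the other actions. Hence $a_\bj(\psi)$ has a
density bounded by $\beta/(2|b|\sigma_n^2)$. By Lemma \ref{dom} and
$|\rho_\bj|^r\le|\rho_\bj|^2$,
\[
\|\rho_\bj\|_r^r\le\frac{C\beta}{\sigma_n^2}
\int_{\mathbb{R}}\frac{\delta^2\,dx}{x^2+\delta^2}
=\frac{C\pi\beta^{-\kappa}}{\sigma_n^2}.\qedhere
\]
\end{proof}

\begin{lem}\label{Phiest}
Let $g_k:=\Phi_k-|\psi_k|^2$. Then $g_k$ and $\dot g_k$ are
$O(\beta^{-2+\kappa}\sigma_k^2)$. Moreover, if $0<\varsigma<\kappa/2$,
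then
\[
\|\dot\Phi_k\|_2\le C\beta^{-3-\varsigma}\sigma_k^2 .
\]
\end{lem}

\begin{proof}
The bound on $g_k$ follows from \eqref{vsize} and Lemmas \ref{count} and
\ref{corrector}. From \eqref{Phidot}, Lemma \ref{count} and
$|\rho_\bj|\le1$ we get $\dot\Phi_k=O(\beta^{-3}\sigma_k^2)$. Also
$\partial_t|\psi_k|^2=2\im(\bar\psi_kN_k)=O(\beta^{-2}\sigma_k^2)$ by
Lemma \ref{wick}. This gives the bound on $\dot g_k$.

For the last assertion take $r:=\kappa/\varsigma>2$. By H\"older's
inequality and Lemma \ref{divisor},
\[
\|\rho_\bj m_\bj(\psi)\|_2\le\|\rho_\bj\|_r\,\|m_\bj(\psi)\|_{2r/(r-2)}
\le C\beta^{-3-\varsigma}\,w_\bj\,(\sigma_\bj^*)^{-2/r}.
\]
Sum over $\cM_k$, using Lemma \ref{count} with $\nu=2/r<1$. The remainder
in \eqref{Phidot} obeys the same bound, because $\kappa\le2/5$ implies
$-4+2\kappa\le-3-\kappa/2$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{maximal}]
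Choose $\kappa$ with $2\varsigma<\kappa<\min\{2/5,1-\theta\}$, and then
$p\ge2$ with $\kappa+3/p\le1-\theta$. Along almost every solution,
\[
D_k(T)\le2\sup_{|t|\le T}|g_k(\psi(t))|
+\int_{-T}^T|\dot\Phi_k(\psi(t))|\,dt .
\]
Lemmas \ref{sup} and \ref{Phiest} and the invariance of $\mu_\beta$ give
\[
\|D_k(T)\|_2\le C\sigma_k^2
\Bigl(\beta^{-2+\kappa}(1+T)^{1/p}+T\beta^{-3-\varsigma}\Bigr).
\]
Since $(1+T)^{1/p}\le\beta^{3/p}(1+T\beta^{-3})$, the first term in the
bracket is at most $\beta^{-1-\theta}+T\beta^{-4}$. This proves
\eqref{maxest}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\eta:=\eta_1\sqrt{\eta_2}$ and $T:=\eta\beta^{21/10}$. The
assumption on $\beta$ gives $\beta^{-7/10}<\eta$. Theorem \ref{maximal}
with $\varsigma=1/9$ and $\theta=3/4$ yields
\[
(1+k^2)\beta\,\|D_k(T)\|_2\le K\eta\bigl(\beta^{-1/20}+\beta^{-1/90}\bigr)
\le2K\eta\,\beta^{-1/90}.
\]
Let $\cJ_k$ be the set of data with a global solution for which
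$(1+k^2)\beta D_k(T)<\eta_1$. It is measurable, since the supremum can be
taken over rational times, and \eqref{goal} holds on it. By Chebyshev's
inequality,
\[
\mu_\beta(\cJ_k^c)\le4K^2\beta^{-1/45}\eta_2 .
\]
This is less than $\eta_2$ for $\beta>\beta_*:=\max\{1,(2K)^{90}\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{all}]
With the same $T$, Chebyshev's inequality gives
\[
\sum_k\mu_\beta\bigl\{(1+k^2)^\alpha\beta D_k(T)\ge\eta_1\bigr\}
\le4K^2\beta^{-1/45}\eta_2\sum_k(1+k^2)^{2\alpha-2}.
\]
The last series converges for $\alpha<3/4$, so the right hand side is
less than $\eta_2$ when $\beta_*$ is large enough.
\end{proof}

\appendix

\section{Gaussian and Gibbs measures}\label{appA}

Here $\mathbb{E}$ denotes the mean with respect to $\gamma_\beta$.

\begin{proof}[Proof of Lemma \ref{dom}]
Under $\gamma_\beta$, each $\psi(x)$ is a centered Gaussian of variance
$C/\beta$. Hence $\mathbb{E}V\le C\beta\sum_{d\ge2}|c_d|\beta^{-d}\le C$,
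and Jensen's inequality gives $\mathbb{E}e^{-V}\ge e^{-C}$. Since
$V\ge0$, the density of $\mu_\beta$ is at most $e^C$.
\end{proof}

We use two standard facts on Gaussian variables \cite{Jan97}. The first
is Wick's formula: the mean of a product of $n$ factors $\psi_j$ and $n$
factors $\bar\psi_j$ is the sum, over the $n!$ ways of pairing the former
with the latter, of the products of the covariances. The second is
hypercontractivity: a polynomial $f$ of degree at most $n$ in any finite
number of Gaussians satisfies
$(\mathbb{E}|f|^p)^{1/p}\le C_{n,p}(\mathbb{E}|f|^2)^{1/2}$. This
inequality passes to $L^p$ limits.

\begin{proof}[Proof of Lemma \ref{wick}]
We may assume that $P$ is homogeneous of degree $n$, with
$|\lambda_\bj|\le1$. By Lemma \ref{dom} and hypercontractivity, it is
enough to show that $\mathbb{E}|P_k|^2\le C\beta^{-n}\sigma_k^2$.

Expand
$\mathbb{E}|P_k|^2=\sum_{\bj,\bj'\in\Gamma_k^n}
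\lambda_\bj\lambda_{\bj'}\mathbb{E}[\psi_\bj\overline{\psi_{\bj'}}]$
by Wick's formula, and fix one pairing. Paired indices must be equal;
call their values $l_1,\dots,l_n$. In the condition $\bj\in\Gamma_k^n$,
the pairs internal to $\bj$ cancel and those internal to $\bj'$ do not
appear. The condition thus reads
\[
\epsilon_1l_1+\dots+\epsilon_nl_n=k,\qquad\epsilon_i\in\{0,\pm1\},
\]
where the $\epsilon_i$ depend only on the pairing. They are not all zero,
because $n$ is odd. So there is an $i$ with $\epsilon_i\neq0$ and
$|l_i|\ge|k|/n$. This $l_i$ is determined by the other indices, and
$\sigma_{l_i}\le n\sigma_k$. Summing freely over the others, the
contribution of the pairing is at most
\[
(2/\beta)^n\,n\,(n\sigma_k)^2\Bigl(\sum_l\sigma_l^2\Bigr)^{n-1}
=C\beta^{-n}\sigma_k^2 .\qedhere
\]
\end{proof}

\section{The sum over the resonances}\label{appB}

\begin{proof}[Proof of Lemma \ref{count}]
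Rearrange $j_1,\dots,j_5$ as $n_1,\dots,n_5$ with
$|n_1|\le\dots\le|n_5|$. It suffices to treat each of the $5!$
permutations separately.

Given $k,n_1,n_2,n_3$, there are at most two choices of $(n_4,n_5)$.
Indeed, if $n_4$ and $n_5$ come from positions of the same parity, the
conditions $\bj\in\Gamma_k^5$ and $\Omega_\bj=0$ fix $n_4+n_5$ and
$n_4^2+n_5^2$. Otherwise they fix $n_4-n_5$ and $n_4^2-n_5^2$, and
$n_4\ne n_5$ by the definition of $\cM_k$.

Next, $|n_5|\ge|k|/5$, so $\sigma_{n_5}\le5\sigma_k$. Moreover
$\sigma_\bj^*=\sigma_{n_1}$, and
\[
\sigma_{n_4}\sigma_{n_1}^{-\nu}\le\sigma_{n_3}^{1-\nu}
\le(\sigma_{n_1}\sigma_{n_2}\sigma_{n_3})^{(1-\nu)/3}.
\]
Therefore
\[
\sum_{\bj\in\cM_k}w_\bj(\sigma_\bj^*)^{-\nu}
\le10\cdot5!\;\sigma_k^2
\Bigl(\sum_{n\in\Z}\sigma_n^{1+(1-\nu)/3}\Bigr)^3,
\]
and the last series converges because $\nu<1$.
\end{proof}

\end{document}
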